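\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand*{\Born}{\mathsf{Bor}}
\newcommand*{\Ho}{\mathsf{Ho}}
\newcommand*{\Der}{\mathsf{Der}}
\newcommand*{\ID}{\mathrm{id}}
\newcommand*{\op}{\mathrm{op}}
\newcommand*{\Mult}{\mathcal{M}}
\newcommand*{\Hol}{\mathcal{O}}
\newcommand*{\hot}{\mathbin{\hat{\otimes}}}
\newcommand*{\Lhot}{\mathbin{\hat{\otimes}}^{\mathbb{L}}}
\newcommand*{\defeq}{\mathrel{:=}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\cond}[1]{\textup{\ref{the:main}.#1}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
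\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Isocohomological morphisms and contracting homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46M18; Secondary 16E35, 18G80, 46A17}

\begin{abstract}
  Let $i$ be a morphism from $A$ to $B$, where $A$ and $B$ are quasi-unital
  bornological algebras.  A theorem of Ralf Meyer asserts the equivalence of
  nine conditions on $i$, among them $B\Lhot_A B\cong B$ and the full
  faithfulness of restriction between the derived categories.  We give a short
  proof for all proper morphisms by reducing each condition to the
  contractibility of one of two mapping cones.  It needs no d\'evissage, no
  injective resolutions and no derived adjunctions.

  Without properness, the theorem is false as stated.  Our proof still shows
  that the first five conditions are equivalent, and so are the last four.
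  Two examples show that neither group implies the other.  Changing one
  functor makes all nine conditions equivalent for every morphism.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

An elementary example shows the mechanism of our proof.  Let $A=\C[z]$ and let
$B=\Hol(\C)$ be the algebra of entire functions.  Multiplication by $z-w$ on
$\C[z,w]$ gives a free bimodule resolution of $A$.  Extending scalars to $B$
on both sides, we obtain
$$
0\longrightarrow \Hol(\C^2) \xrightarrow{\;z-w\;} \Hol(\C^2)
\longrightarrow \Hol(\C) \longrightarrow 0.
$$
This complex is contracted by the bounded maps $g\mapsto g(w)$ and
$f\mapsto (f(z,w)-f(w,w))/(z-w)$.  Both commute with multiplication by
functions of $w$.  Hence the contraction survives when we tensor over $B$ with
any chain complex of $B$-modules $M$, bounded or not, and we get
$B\Lhot_A M\cong M$ for all $M$ at once.

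Now let $i\colon A\dashrightarrow B$ be a morphism of quasi-unital
bornological algebras, that is, an essential homomorphism from $A$ to the
multiplier algebra of $B$.  It is called proper if it is a bounded map into
$B$ itself.  The main theorem of Ralf Meyer's article
\cite[Theorem~35]{Meyer} asserts that nine conditions on $i$ are equivalent,
and $i$ is called \emph{isocohomological} if they hold.  The first condition
says that a bimodule resolution of $A$ extends to one of $B$, as above.  The
last one says that $i^*\colon\Der(B)\to\Der(A)$ is fully faithful.

This statement needs a correction, which we have not seen in the literature.
\emph{For non-proper morphisms, neither of these two conditions implies the
other} (Examples \ref{exa:sequences} and~\ref{exa:Weyl}).
Theorem~\ref{the:main} below proves all nine conditions equivalent for proper
morphisms.  This covers all unital homomorphisms between unital algebras and
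all the smooth convolution algebras in~\cite{Meyer}.  For arbitrary morphisms,
it proves every implication between two of the conditions that is true in
general.  We keep the unbounded derived categories of~\cite{Meyer}, and we get
bounded homotopy equivalences, not just isomorphisms on homology.
Proposition~\ref{pro:repair} gives a form of the whole theorem that is valid
without properness.

The proof in~\cite{Meyer} reduces statements about complexes to statements
about free or cofree modules.  This d\'evissage rests on generation theorems,
which are proved with the homotopy limits of Marcel B\"okstedt and Amnon
Neeman~\cite{BN}.  The proof also uses projective and injective approximations
of unbounded complexes, derived adjoint associativity, and the derived
adjunction between $i^*$ and $\mathbb{R}i_*$.  We replace all this by one
fact, which follows from a geometric series: tensoring with a bimodule
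resolution resolves any complex (Proposition~\ref{pro:resolve}).  The nine
conditions then concern two explicit chain maps.  To get back from full
faithfulness to a bounded contraction, we use the mapping cones of these maps
as test objects: if $\Hom(K,K)$ has no homology, then $\ID_K$ is a boundary.
We prove everything that we need about quasi-unital algebras, and take only
definitions from~\cite{Meyer}.

The ingredients have many precedents.  For unital algebras, the notion goes
back to Joseph Taylor~\cite{Taylor}; see \cite[Remark~3.16]{AP} for its
history.  The model for the theorem is due to Werner Geigle and Helmut Lenzing
\cite[Theorem~4.4]{GL}.  David Pauksztello \cite[Section~2]{Pauksztello}
treats differential graded algebras, and we follow him in handling the tensor
conditions and the $\Hom$ conditions separately.  Alexei Pirkovskii has
versions for unital topological algebras
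(\cite[Proposition~3.2]{Pir:flat} and \cite[Theorem~3.6]{Pir:note}); the
second one again uses homotopy limits.  The shortest earlier argument that we
know evaluates the counit of the derived adjunction at $B$, as in the work of
Federico Bambozzi \cite[Proposition~3.3]{Bambozzi}.  It presupposes the
derived tensor product with its associativity and adjointness, and it concerns
unital algebras.  The last step of our proof is a form of it on the level of
chain complexes.  Meyer remarks in the introduction of~\cite{Meyer} that a
direct proof with free resolutions is possible, but regards it as much longer
and does not give one.  Resolving unbounded complexes by the bar construction
is standard for unital algebras (see~\cite{CW}), and our geometric series is
the one from homological perturbation theory.  The point of this article is
that these elementary devices suffice for the whole theorem, foundations
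included.

\section{Modules over quasi-unital algebras}
\label{sec:modules}

\subsection{Bornological vector spaces}

All bornologies are complete and convex, and all linear maps, sections and
homotopies are bounded.  We work over $\C$; the real case is the same.  We use
only formal properties of the category $\Born$ of bornological vector spaces
(see \cite{HN,PS}).  It is additive and has kernels, cokernels, direct sums
and products.  The complete projective tensor product $\hot$ is associative,
commutative, and left adjoint to $\Hom$ with the equibounded bornology.

For a bornological algebra $R$, we define $\Hom_R$ and $\hot_R$ as the usual
kernel and cokernel.  If $L$ is an $S,R$-bimodule, $M$ a left $R$-module and
$N$ a left $S$-module, then
\begin{equation}  \label{eq:adjoint}
  \Hom_S(L\hot_R M,N)\cong \Hom_R(M,\Hom_S(L,N)),
\end{equation}
since both sides consist of the same bilinear maps.  This needs no units.  It
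also holds for chain complexes, where we totalise $\hot$ by direct sums and
$\Hom$ by products, with the usual signs.  Our complexes may be unbounded in
both directions.

A complex is \emph{exact} if it has a linear contracting homotopy.  This is
stronger than having no homology.  A chain map is a \emph{quasi-isomorphism}
if its cone is exact.  Equivalently, it is invertible in the homotopy category
$\Ho$ of complexes over $\Born$.  Retracts of exact complexes are exact.  If
$E$ is exact, so are $X\hot E$ and $\Hom(X,E)$ for any complex $X$.

\subsection{Essential modules}

Let $R^+$ be the unitalisation of $R$.  We call $R$ \emph{quasi-unital} if it
has an approximate identity, the multiplication map $R^+\hot R\to R$ has a
left $R$-linear section $l$, and the multiplication map $R\hot R^+\to R$ has a
right $R$-linear section $r$.  The approximate identity matters to us only
because it makes every element a limit of products.  Since $l(ab)=al(b)$ and
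$r(ab)=r(a)b$, it follows that $l$ and $r$ map into $R\hot R$.

The sections $r$ and $l$ make $R\hot_R N$ a retract of $R\hot N$ and
$\Hom_R(R,N)$ a retract of $\Hom(R,N)$, naturally in the module $N$.  Hence
for any complex of $R$-modules $E$,
\begin{equation}  \label{eq:exact}
  E \text{ exact} \quad\Longrightarrow\quad
  R\hot_R E \text{ and } \Hom_R(R,E) \text{ exact}.
\end{equation}

A left module $M$ is \emph{essential} if the action $R\hot_R M\to M$ is an
isomorphism.  Right modules are treated likewise, and a bimodule is essential
if it is so on both sides.  Projectivity always refers to extensions with a
linear section.  A \emph{projective bimodule resolution} of $R$ is a
quasi-isomorphism of bimodule complexes $\pi\colon P\to R$, where each $P_n$
is a projective essential bimodule and $P_n=0$ for $n<0$.  The following
argument is familiar from the theory of H-unital algebras~\cite{Wodzicki}.

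\begin{lemma}  \label{lem:bar}
  A quasi-unital algebra $R$ is essential over itself and has a projective
  bimodule resolution.  The projective essential bimodules are the retracts of
  the bimodules $R\hot X\hot R$ with $X$ in $\Born$.
\end{lemma}

\begin{proof}
  Consider the bar complex $\dotsb\to R^{\hot3}\to R^{\hot2}\to R$, whose
  boundary $\delta$ is the alternating sum of the multiplications of adjacent
  factors.  Let $s=r\hot\ID$.  The first term of $\delta s$ is the identity
  because $r$ is a section.  The other terms cancel against $s\delta$ because
  $r$ is right linear.  So the bar complex is exact.  In particular,
  $R\hot_R R\cong R$.

  The bimodule $R\hot X\hot R$ is therefore essential.  It is projective
  because $l\hot\ID\hot r$ makes it a retract of a free $R^+$-bimodule.  Thus
  the bar complex is a projective bimodule resolution.  Finally, for an
  essential bimodule $Y\cong R\hot_R Y\hot_R R$, the action
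  $R\hot Y\hot R\to Y$ has the linear section $r\hot_R\ID\hot_R l$.  So it has
  a bimodule section if $Y$ is projective.
\end{proof}

\subsection{Morphisms}

From now on, $R$, $A$ and $B$ are quasi-unital.  A \emph{morphism}
$i\colon A\dashrightarrow B$ is a homomorphism from $A$ to the multiplier
algebra $\Mult(B)$ that makes $B$ an essential $A$-bimodule.  It is
\emph{proper} if it is a bounded map $A\to B$.  An essential $B$-module
$M\cong B\hot_B M$ becomes an essential $A$-module $i^*M$ by $a(bm)=(ab)m$.
We often write $M$ for $i^*M$.

The next isomorphisms are known (see \cite[Section~4]{Meyer}).  We prove them
by writing down their inverses.

\begin{lemma}  \label{lem:Hom}
  Let $Y$ be an essential $R$-module and $N$ any $R$-module.  There are
  natural isomorphisms
  \begin{align}
    \label{eq:smooth}
    \Hom_R(Y,R\hot_R N) &\cong \Hom_R(Y,N),\\
    \label{eq:smooth_rough}
    R\hot_R\Hom_R(R,Y) &\cong Y.
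  \end{align}
  If $i\colon A\to B$ is proper, $Y$ is an essential $A$-module and $N$ is any
  $B$-module, then there is a natural isomorphism
  \begin{equation}  \label{eq:proper}
    \Hom_A(Y,N)\cong\Hom_B(B\hot_A Y,N).
  \end{equation}
\end{lemma}

\begin{proof}
  Since $Y$ is essential, a map on $Y$ is specified by a balanced bilinear
  formula for its values on the products $ay$.

  In~\eqref{eq:smooth}, compose with the action $\mu\colon R\hot_R N\to N$.
  The inverse sends $g$ to $ay\mapsto a\otimes g(y)$; note that
  $a\otimes\mu(z)=az$ for $z\in R\hot_R N$.

  In~\eqref{eq:smooth_rough}, send $a\otimes f$ to $f(a)$.  The inverse is
  $ay\mapsto a\otimes\rho_y$ with $\rho_y(c)=cy$; note that
  $a\otimes\rho_{f(b)}=a\otimes bf=ab\otimes f$.

  In~\eqref{eq:proper}, send $g$ to $b\otimes y\mapsto bg(y)$.  The inverse
  sends $f$ to $ay\mapsto f(i(a)\otimes y)$; note that
  $bf(i(a)\otimes y)=f(b\otimes ay)$.  All these assignments are bounded.
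\end{proof}

\section{Derived categories of essential modules}
\label{sec:derived}

\subsection{Projective chain complexes}

\begin{definition}  \label{def:projective}
  A complex $Q$ of essential $R$-modules is \emph{projective} if $\Hom_R(Q,E)$
  is exact for every exact complex $E$ of $R$-modules, essential or not.  A
  \emph{projective approximation} of $M$ is an $R$-linear quasi-isomorphism
  $Q\to M$ with $Q$ projective.
\end{definition}

Such complexes are projective in the sense of~\cite{Meyer}, where one only
asks for $H_0\Hom_R(Q,E)=0$ with $E$ exact and essential.

\begin{lemma}  \label{lem:equivalence}
  An $R$-linear quasi-isomorphism between projective complexes is an
  $R$-linear homotopy equivalence.
\end{lemma}

\begin{proof}
  Its cone $K$ is exact.  Up to a shift, $\Hom_R(K,K)$ is therefore the cone
  of a map between two exact complexes.  So the cycle $\ID_K$ is a boundary.
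\end{proof}

\begin{proposition}  \label{pro:resolve}
  The complex $R\hot X$ is projective for any complex $X$ over $\Born$.  If
  $\pi\colon P\to R$ is a projective bimodule resolution and $M$ is any
  complex of essential $R$-modules, then
  $$
  \pi_M\defeq\pi\hot_R\ID\colon P\hot_R M\to M
  $$
  is a projective approximation.
\end{proposition}

\begin{proof}
  Let $E$ be exact.  Then $\Hom_R(R\hot X,E)\cong\Hom(X,\Hom_R(R,E))$ is exact
  by~\eqref{eq:exact}.  So $R\hot X$ is projective.

  By Lemma~\ref{lem:bar}, each $P_p\hot_R M$ is a retract of such a complex.
  Hence $F^p\defeq\Hom_R(P_p\hot_R M,E)$ has a contracting homotopy $h_p$;
  here $P_p$ sits in degree $p$.  As a graded space,
  $$
  \Hom_R(P\hot_R M,E)=\prod_{p\ge0}F^p.
  $$
  Its boundary $\delta$ is the product of the boundaries of the $F^p$, plus a
  term that maps $F^p$ to $F^{p+1}$.  So $h\defeq\prod h_p$ satisfies
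  $\delta h+h\delta=1-t$, where $t$ maps $F^p$ to $F^{p+1}$.  Each component
  of $\sum_{k\ge0}t^k$ is a finite sum, so this series is a bounded inverse of
  $1-t$.  The chain map $1-t$ is both invertible and null-homotopic, so the
  complex is exact.  Thus $P\hot_R M$ is projective.

  In particular, $R$ and $P\cong P\hot_R R$ are projective as complexes of
  left modules and, by symmetry, as complexes of right modules.  By
  Lemma~\ref{lem:equivalence}, $\pi$ is a right $R$-linear homotopy
  equivalence.  Hence $\pi\hot_R\ID_M$ is a quasi-isomorphism.
\end{proof}

\subsection{Derived functors and comparison maps}
\label{sec:maps}

We recall what the terms in the theorem mean.  The category $\Der(R)$ arises
from the homotopy category of complexes of essential left $R$-modules by
inverting the quasi-isomorphisms.  The forgetful functor to $\Ho$ factors
through $\Der(R)$, so no other chain maps become invertible.  If $Q\to M$ is a
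projective approximation, then
$$
\RHom_R(M,N)=\Hom_R(Q,N),\qquad L\Lhot_R M=L\hot_R Q.
$$
Here $N$ need not be essential.  The choice $Q=P\hot_R M$ gives
$L\hot_R P\hot_R M$, so resolving $L$ instead of $M$ leads to the same result.
In any Verdier localisation, morphisms out of an object that is left
orthogonal to the annihilated subcategory are unchanged
\cite[Section~9.1]{Neeman}.  Thus $\Der_R(M,N)=H_0\Hom_R(Q,N)$ for essential
$N$.

Let $i\colon A\dashrightarrow B$ be a morphism and $\pi\colon P\to A$ a
projective bimodule resolution.  The derived induction and coinduction
functors are
\begin{align*}
  \mathbb{L}i_!(M) &= B\Lhot_A M = B\hot_A P\hot_A M,\\
  \mathbb{R}i_*(N) &= B\hot_B\RHom_A(B,N) = B\hot_B\Hom_A(P\hot_A B,N),
\end{align*}
where $B$ acts on the last $\Hom$ through right multiplication on $B$.  Let
$L$ be in $\Der(B^\op)$, let $M$ and $N$ be in $\Der(B)$, and let $Q$ be a
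projective complex over $B$.  The comparison maps are
\begin{alignat*}{2}
  \alpha_M&\colon B\hot_A P\hot_A M\to M,
  &\qquad b\otimes y&\mapsto b\,\pi_M(y),\\
  i_*&\colon L\hot_A P\hot_A Q\to L\hot_B Q,
  &\qquad x\otimes y&\mapsto x\otimes\pi_Q(y),\\
  i^*&\colon \Hom_B(Q,N)\to\Hom_A(P\hot_A Q,N),
  &\qquad f&\mapsto f\circ\pi_Q.
\end{alignat*}
If $Q\to M$ is a projective approximation over $B$, then $P\hot_A Q\to M$ is
one over $A$.  So the last two maps are the natural maps
$L\Lhot_A M\to L\Lhot_B M$ and $\RHom_B(M,N)\to\RHom_A(M,N)$.  The formula for
$i^*$ also applies to $N=\Hom(B,X)$, on which $A$ and $B$ act through right
multiplication on $B$.

\section{Isocohomological morphisms}
\label{sec:main}

The conditions below are those of \cite[Theorem~35]{Meyer}, in the same order.

\begin{theorem}  \label{the:main}
  For a morphism of quasi-unital algebras $i\colon A\dashrightarrow B$ and a
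  projective bimodule resolution $\pi\colon P\to A$, consider these
  conditions:
  \begin{enumerate}
  \item[\cond1.] $B\hot_A P\hot_A B\to B$ is a projective bimodule resolution;

  \item[\cond2.] $i_*\colon B\Lhot_A B\to B\Lhot_B B\cong B$ is invertible in
    $\Ho$;

  \item[\cond3.] $\alpha_M\colon\mathbb{L}i_!(i^*M)\to M$ is invertible in
    $\Der(B)$ for every $M$ in $\Der(B)$;

  \item[\cond4.] $i_*\colon i^*L\Lhot_A i^*M\to L\Lhot_B M$ is invertible in
    $\Ho$ for every $L$ in $\Der(B^\op)$ and $M$ in $\Der(B)$;

  \item[\cond5.] $i^*\colon\RHom_B(B,\Hom(B,X))\to\RHom_A(B,\Hom(B,X))$ is
    invertible in $\Ho$ for every $X$ in $\Born$;

  \item[\cond6.] $i^*\colon\RHom_B(B,N)\to\RHom_A(i^*B,i^*N)$ is invertible in
    $\Ho$ for every $N$ in $\Der(B)$;

  \item[\cond7.] $i^*\colon\RHom_B(M,N)\to\RHom_A(i^*M,i^*N)$ is invertible in
    $\Ho$ for every $M$ and $N$ in $\Der(B)$;

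  \item[\cond8.] the map $N\cong B\hot_B\RHom_B(B,N)\to\mathbb{R}i_*(i^*N)$
    given by~\eqref{eq:smooth_rough} and $i^*$ is invertible in $\Der(B)$ for
    every $N$ in $\Der(B)$;

  \item[\cond9.] $i^*\colon\Der(B)\to\Der(A)$ is fully faithful.
  \end{enumerate}
  Conditions \cond1--\cond5 are equivalent, and so are conditions
  \cond6--\cond9.  If $i$ is proper, then all nine are equivalent.
\end{theorem}

\begin{proof}
  Put $D\defeq B\hot_A P\hot_A B$.  We use two chain maps,
  $$
  \epsilon\defeq\alpha_B\colon D\to B,
  \qquad
  \eta_N\defeq i^*\colon\Hom_B(B,N)\to\Hom_A(P\hot_A B,N).
  $$
  The first is a map of $B$-bimodules, the second a map of left $B$-modules.
  Using~\eqref{eq:adjoint} and cancelling $B$ against essential modules, we
  read off from Section~\ref{sec:maps} that
  \begin{gather}
    \label{eq:epsilon}
    \alpha_M=\epsilon\hot_B\ID_M,\qquad
    i_*=\ID_L\hot_B\alpha_Q,\qquad
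    \eta_{\Hom(B,X)}=\Hom(\epsilon,X),\\
    \label{eq:eta}
    i^*=\Hom_B(Q,\eta_N)\colon\Hom_B(Q,N)\to\Hom_A(P\hot_A Q,N).
  \end{gather}

  \emph{The first five conditions.}
  Let $C\defeq\cone(\epsilon)$.  The bimodules $D_n$ are projective by
  Lemma~\ref{lem:bar}, because
  $B\hot_A(A\hot X\hot A)\hot_A B\cong B\hot X\hot B$.  So \cond1 and \cond2
  both say that $C$ is exact.  Suppose that it is.  Then
  Proposition~\ref{pro:resolve} applies to $\epsilon\colon D\to B$ and shows
  that every $\alpha_M$ is a projective approximation.  This gives \cond3.
  For projective $Q$, the map $\alpha_Q$ is then a $B$-linear homotopy
  equivalence by Lemma~\ref{lem:equivalence}, which gives \cond4.  The last
  identity in~\eqref{eq:epsilon} gives \cond5.

  Conversely, \cond3 and \cond4 contain \cond2 as a special case.  Assume
  \cond5, so that $\Hom(C,X)$ is exact for all $X$.  The quotient map
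  $q_n\colon C_n\to X_n\defeq\coker\delta_{n+1}$ is a cycle in $\Hom(C,X_n)$.
  Hence $q_n=s_n\delta_n$ for some $s_n\colon C_{n-1}\to X_n$.  Then $s_n$ is
  a left inverse of the map $X_n\to C_{n-1}$ induced by $\delta_n$, whose
  cokernel is $X_{n-1}$.  So all the sequences $X_n\to C_{n-1}\to X_{n-1}$ are
  split extensions, and $C$ is exact.

  \emph{The last four conditions.}
  Let $K\defeq\cone(\eta_N)$.  By~\eqref{eq:eta}, these conditions say the
  following, for all $N$ in $\Der(B)$ and all projective $Q$:
  \begin{center}
    \begin{tabular}{ll@{\qquad}ll}
      \cond6: & $K$ is exact; &
      \cond7: & $\Hom_B(Q,K)$ is exact;\\
      \cond8: & $B\hot_B K$ is exact; &
      \cond9: & $\Hom_B(Q,K)$ has no homology.
    \end{tabular}
  \end{center}
  Thus \cond6 implies \cond7 by Definition~\ref{def:projective}, and \cond7
  implies \cond9.  Equation~\eqref{eq:eta} for $Q=B$ and~\eqref{eq:smooth}
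  yield
  $$
  K\cong\Hom_B(B,K)\cong\Hom_B(B,B\hot_B K).
  $$
  Hence \cond6 and \cond8 are equivalent by~\eqref{eq:exact}.  If \cond9
  holds, take $Q=B\hot K$.  Then
  $\Hom_B(Q,K)\cong\Hom(K,\Hom_B(B,K))\cong\Hom(K,K)$ has no homology.  So
  $\ID_K$ is a boundary, which is \cond6.

  \emph{Proper morphisms.}
  If $i$ is proper, then~\eqref{eq:proper} sends $f\circ\pi_B$ to
  $f\circ\epsilon$, so that
  \begin{equation}  \label{eq:link}
    \eta_N=\Hom_B(\epsilon,N).
  \end{equation}
  If \cond1 holds, then $\epsilon=\alpha_B$ is a left $B$-linear homotopy
  equivalence, as we saw above, and \cond6 follows.  If \cond6 holds, take
  $N=C$.  Then $\Hom_B(C,C)$ is exact, so $\ID_C$ is a boundary.  This gives
  \cond1.
\end{proof}

The module $\Hom(B,X)$ in \cond5 need not be essential.  For proper $i$, we
may replace it by the essential module $B\hot_B\Hom(B,X)$ without changing the
condition, by \eqref{eq:link} and~\eqref{eq:smooth}.  For general $i$, this
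replacement may change $\RHom_A$.  The proof in~\cite{Meyer} passes between
the two groups of conditions by treating $\Hom(B,X)$ as an object of
$\Der(B)$, and this is where it needs properness.

\section{Non-proper morphisms}
\label{sec:nonproper}

\subsection{Two counterexamples}

The algebras in both examples have countable bases and carry the fine
bornology, whose bounded sets are the bounded subsets of finite dimensional
subspaces.  For such spaces, all linear maps are bounded, $\hot$ is the
algebraic tensor product, and a complex is exact as soon as it has no
homology.  Moreover, $A$ will be unital.  Then any unital homomorphism
$A\to\Mult(B)$ is a morphism.  The bar resolution shows that \cond2 holds if
and only if the multiplication $B\otimes_A B\to B$ is bijective and
$\Tor^A_n(B,B)=0$ for $n>0$.

\begin{example}  \label{exa:sequences}
  \emph{Conditions \cond1--\cond5 do not imply \cond6--\cond9.}
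  Let $T=\N\cup\{\infty\}$ be the one-point compactification of $\N$.  Let $A$
  be the algebra of locally constant functions on $T$ and $B$ the algebra of
  all finitely supported functions on $T$.  Write $e_t$ for the characteristic
  function of $t\in T$.  Finite sums of the $e_t$ provide an approximate
  identity, and $e_t\mapsto e_t\otimes e_t$ is a bimodule section of the
  multiplication.  So $B$ is quasi-unital.  Pointwise multiplication defines a
  morphism $A\dashrightarrow B$.

  The ring $A$ is von Neumann regular, so all $A$-modules are flat.  It acts
  on the lines $\C e_t$ by pairwise different characters, so
  $B\otimes_A B\cong B$.  Thus \cond2 holds.

  Let $J$ be the span of the $e_n$ with $n\in\N$.  The $B$-module
  $\C e_\infty$ is a retract of $B$ and hence projective.  Therefore,
  $\Der_B(\C e_\infty,\Sigma J)=0$, where $\Sigma J$ is $J$ placed in
  degree~$1$.  Over $A$, the module $J=\bigoplus_n Ae_n$ is projective, and
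  $J\to A$ is a projective resolution of $\C e_\infty$.  Hence
  $$
  \Der_A(\C e_\infty,\Sigma J)=\coker\bigl(\Hom_A(A,J)\to\Hom_A(J,J)\bigr).
  $$
  The class of $\ID_J$ is non-zero because $J$ has no unit.  Thus \cond9
  fails.
\end{example}

\begin{example}  \label{exa:Weyl}
  \emph{Conditions \cond6--\cond9 do not imply \cond1--\cond5.}
  Let $A$ be the Weyl algebra, generated by the operators $x$ and
  $\partial=d/dx$ on $V=\C[x]$.  Then $V\cong A/A\partial$.  Let $W$ be the
  span of the functionals $w_{z,k}(f)=f^{(k)}(z)$ on $V$, where $z\in\{0,1\}$
  and $k\ge0$.  It is a right $A$-module under composition.  Let
  $B=V\otimes W$, viewed as an algebra of finite rank operators on $V$.

  By Hermite interpolation, the $w_{z,k}$ with $k<n$ form a basis for the dual
  of the space of polynomials of degree less than $2n$.  So $B$ is an
  increasing union of matrix algebras and has an approximate identity.  The
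  map $v\otimes w\mapsto(v\otimes w_{0,0})\otimes(1\otimes w)$ is a bimodule
  section of the multiplication.  Hence $B$ is quasi-unital.  Composition of
  operators defines a morphism $A\dashrightarrow B$.

  The space $W\otimes_A V\cong W/W\partial$ has the basis $w_{0,0}$,
  $w_{1,0}$.  So $B\otimes_A B\cong B\oplus B$, and the multiplication map adds
  the two components.  Thus \cond2 fails.

  To check \cond6, write a complex of essential $B$-modules as
  $N\cong B\hot_B N\cong V\hot X$ with $X=W\hot_B N$.  The $B$-module $V$ is
  projective because $V\cong Be$ for the idempotent $e=1\otimes w_{0,0}$.
  Since $B=V\otimes W$ as a left module, $\eta_N$ arises by applying
  $\Hom(W,-)$ to
  $$
  i^*\colon\Hom_B(V,N)\to\RHom_A(V,N).
  $$
  The source is $eN=1\otimes X$.  We compute the target with the free
  resolution $A\xrightarrow{\cdot\partial}A$ of $V$.  It is the total complex
  of $\partial\hot\ID\colon V\hot X\to V\hot X$, and $i^*$ becomes the
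  inclusion of $1\otimes X$ in the first term.  This is a homotopy equivalence
  because $\C\to V\xrightarrow{\partial}V$ is a split extension of vector
  spaces.  Thus \cond6 holds.
\end{example}

\subsection{A version for all morphisms}

Besides $i^*$, there is a second restriction functor
$i^!N\defeq A\hot_A\Hom_B(B,N)$, also defined in~\cite{Meyer}.  Let $Q\to M$
be a projective approximation over $B$.  Equations \eqref{eq:adjoint}
and~\eqref{eq:smooth} give
$$
\Hom_B(B\hot_A P\hot_A Q,N)
\cong\Hom_A(P\hot_A Q,\Hom_B(B,N))
\cong\Hom_A(P\hot_A Q,i^!N).
$$
Hence $\Hom_B(\alpha_Q,N)$ defines a natural map
$$
\theta\colon\RHom_B(M,N)\to\RHom_A(i^*M,i^!N).
$$
If $i$ is proper, then~\eqref{eq:proper} identifies $\theta$ with $i^*$.

\begin{proposition}  \label{pro:repair}
  In \cond6--\cond8, replace $i^*N$ by $i^!N$ and the comparison map $i^*$ by
  $\theta$.  Replace \cond9 by the condition that $\theta$ induces bijections
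  $\Der_B(M,N)\to\Der_A(i^*M,i^!N)$ for all $M$ and $N$.  Then the nine
  conditions are equivalent for every morphism $i\colon A\dashrightarrow B$.
\end{proposition}

\begin{proof}
  Take~\eqref{eq:link} as the definition of $\eta_N$ for $N$ in $\Der(B)$.
  Then $\theta=\Hom_B(Q,\eta_N)$ by \eqref{eq:adjoint} and~\eqref{eq:epsilon}.
  The last two steps in the proof of Theorem~\ref{the:main} use nothing about
  the comparison map except these two identities, so they apply unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
O.~Yu. Aristov and A.~Yu. Pirkovskii,
\emph{Open embeddings and pseudoflat epimorphisms},
J. Math. Anal. Appl. \textbf{485} (2020), 123817.

\bibitem{Bambozzi}
F.~Bambozzi,
\emph{Homological and homotopical epimorphisms in monoidal
$\infty$-categories}, arXiv:2610.34592 (2026).

\bibitem{BN}
M.~B\"okstedt and A.~Neeman,
\emph{Homotopy limits in triangulated categories},
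Compositio Math. \textbf{86} (1993), 209--234.

\bibitem{CW}
X.-W. Chen and Z.~Wang,
\emph{The singular Yoneda category and the stabilization functor},
arXiv:2205.08429 (2022).

\bibitem{GL}
W.~Geigle and H.~Lenzing,
\emph{Perpendicular categories with applications to representations and
sheaves}, J. Algebra \textbf{144} (1991), 273--343.

\bibitem{HN}
H.~Hogbe-Nlend,
\emph{Compl\'etion, tenseurs et nucl\'earit\'e en bornologie},
J. Math. Pures Appl. (9) \textbf{49} (1970), 193--288.

\bibitem{Meyer}
R.~Meyer,
\emph{Embeddings of derived categories of bornological modules},
arXiv:math/0410596 (2004).

\bibitem{Neeman}
A.~Neeman,
\emph{Triangulated categories},
Annals of Mathematics Studies 148, Princeton University Press, 2001.

\bibitem{Pauksztello}
D.~Pauksztello,
\emph{Homological epimorphisms of differential graded algebras},
Comm. Algebra \textbf{37} (2009), 2337--2350; numbering as in arXiv:0705.0118.

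\bibitem{Pir:flat}
A.~Yu. Pirkovskii,
\emph{Stably flat completions of universal enveloping algebras},
Dissertationes Math. \textbf{441} (2006); arXiv:math/0311492.

\bibitem{Pir:note}
A.~Yu. Pirkovskii,
\emph{A note on relative homological epimorphisms of topological algebras},
arXiv:2104.13716 (2021).

\bibitem{PS}
F.~Prosmans and J.-P. Schneiders,
\emph{A homological study of bornological spaces},
preprint, Universit\'e Paris 13, 2000.

\bibitem{Taylor}
J.~L. Taylor,
\emph{A general framework for a multi-operator functional calculus},
Adv. Math. \textbf{9} (1972), 183--252.

\bibitem{Wodzicki}
M.~Wodzicki,
\emph{Excision in cyclic homology and in rational algebraic $K$-theory},
Ann. of Math. (2) \textbf{129} (1989), 591--639.

\end{thebibliography}

\end{document}
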